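# A short proof of the existence of flat replacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäppi proved that a multiplicative homology theory has a flat replacement if its coefficient ring is connected and contains $1/2$. We give a short, self-contained proof. The replacement comes from a localization of a single symmetric algebra, and the main step is the Cayley–Hamilton theorem. The proof also applies when $2=0$, and a brief supplement removes the connectedness hypothesis.

## 1. Introduction

### Setting

We work in the setting of [S]. Fix an abelian group $G$ and a homomorphism $\varepsilon\colon G\to\{\pm1\}$. *Graded* means $G$-graded. Graded rings are commutative with the Koszul signs given by $\varepsilon$, and maps of graded modules have degree zero. We write $D(i)$ for the free module on one generator of degree $i$ over a graded ring $D$. A *tensor functor* is an additive strong symmetric monoidal functor.

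Let $\mathcal T$ be a triangulated category with a compatible closed symmetric monoidal structure [HPS, A.2]. We are given objects $L_i$ $(i\in G)$ and coherent isomorphisms $L_0\cong\mathbf 1$ and $L_i\otimes L_j\cong L_{i+j}$, under which the symmetry is the Koszul sign. One of the $L_i$ is isomorphic to $\Sigma\mathbf 1$. Let $\mathrm{Cell}$ be the thick subcategory generated by the $L_i$.

Let $F\colon\mathcal T\to\mathrm{Ab}$ be a lax symmetric monoidal homological functor. Define its graded form and its coefficient ring by
$$H(T)_i=F(L_i^\vee\otimes T),\qquad B=H(\mathbf 1).$$
Then $H\colon\mathcal T\to\mathrm{Mod}_B$ is lax symmetric monoidal and homological. By construction $HL_i\cong B(i)$, and the Künneth map $HT\otimes_BHL_i\to H(T\otimes L_i)$ is a regrading isomorphism. We call $B$ *connected* if $B_0$ has no idempotents other than $0$ and $1$.

Let $\mathcal A\subseteq\mathrm{Cell}$ be the full subcategory of objects $X$ with $HX$ finitely generated projective. It is essentially small. A morphism $p$ of $\mathcal A$ is a *cover* if $Hp$ is surjective. Let $\mathcal C$ be the category of additive sheaves on $\mathcal A$ for these covers. For $T\in\mathcal T$, let $hT\in\mathcal C$ be the sheafification of $\mathcal T(-,T)|_{\mathcal A}$.

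The functor $F$ is *$\mathcal T$-flat* if the colimit-preserving extension of $H|_{\mathcal A}$ to additive presheaves on $\mathcal A$ is exact.

**Theorem.** *Suppose that $B/2B$ is a projective $B$-module; for example, $2$ is a unit in $B$, or $2=0$ in $B$. Then there are a graded ring $B'$ and a faithful, exact, colimit-preserving tensor functor*
$$W\colon\mathcal C\to\mathrm{Mod}_{B'}$$
*with monoidal isomorphisms $W(hL_i)\cong B'(i)$. The functor $F'(T)=W(hT)_0$ is lax symmetric monoidal, homological and $\mathcal T$-flat.*

Such a $W$ is automatically a left adjoint. The condition on the $L_i$ expresses compatibility with the enrichment in graded abelian groups [S, §3.1]. Thus $F'$ is a *flat replacement* of $F$ in the sense of [S, Definition 2.3.6].

### Previous work

The site $\mathcal A$ and the notion of flat replacement are due to Pstrągowski (see [P] and [S]). He showed that $MU$ is a flat replacement of $H\mathbb Z$, a case the theorem above does not cover. Schäppi proved the theorem when $2$ is a unit and $B$ is connected [S, Theorem 4.3.8]. To my knowledge, his is the only existing proof. It uses:

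1. a dualizability theorem, proved through five lemmas on presentations and internal homs [S, §4.1];
2. the theory of Adams algebras, and an iteration of Deligne's algebras that split off one line at a time [S, §§3.2–3.3], building on [S1, S2];
3. a theorem of Coulembier on Young symmetrizers [S, Proposition 3.3.6], with Deligne's vanishing theorem for Schur functors [De2];
4. a second family of algebras, from [S2], to split epimorphisms;
5. the local structure theory of graded projective modules [S, §4.3].

### What is new

Our proof uses none of these five ingredients. We write down the required algebra in one step. Let $S$ be the symmetric algebra on the sum of the objects $Z$, taken over all pairs $(Z\in\mathcal A,\ \xi\colon HZ\to B)$. Let $A$ be obtained from $S$ by inverting the global sections that evaluate to units of $B$. Then
$$W(M)_i=\operatorname{Hom}_{\mathcal C}(hL_i,A\otimes M).$$

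Every $B$-linear map $HX\to HY$ lifts over $S$ by construction. So we lift a presentation of $HX$ as a retract of a free module, and Cayley–Hamilton shows that $hX$ becomes a retract of a free module over $A$. Flatness of $S$ comes from solving the linear equation $fgf=f$ on a cover.

Sections 2–5 prove the theorem for connected $B$, and hence Schäppi's theorem in full. Section 6 is needed only for the extension to disconnected $B$.

**Credit.** Obtaining a fibre functor from a faithfully flat algebra is Deligne's strategy [De1]. Lemma 1, the description of $\mathcal C$, the Nakayama argument in Lemma 5(a), and Lemma 3(a) for morphisms of $\mathcal A$ appear in [S]; they are reproved here. Splitting morphisms after tensoring is a theme of [BEO] and [Co]. Trivializing an object over a localized symmetric algebra is the frame bundle construction; see [Br, §4.9] for a categorical version.

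Apart from linear algebra, we use only standard generalities on duality, sheafification and Day convolution, recalled in Section 2.

## 2. The site

Call a morphism $f$ of $\mathcal A$ *regular* if $\operatorname{coker}Hf$ is projective. Equivalently, $Hf\circ s\circ Hf=Hf$ for some $B$-linear map $s$. Covers are regular.

**Lemma 1.** *(a) $\mathcal A$ is closed under finite sums, tensor products and duals, and $H|_{\mathcal A}$ is a tensor functor.*

*(b) The fibre of a regular morphism lies in $\mathcal A$.*

*Proof.* (a) The dualizable objects of $\mathcal T$ form a thick subcategory, and tensoring and dualizing preserve triangles up to sign [HPS, A.2]. So $\mathrm{Cell}$ consists of dualizable objects and is closed under tensor products and duals.

Let $X\in\mathcal A$. Since $HX$ is projective, the Künneth map $HX\otimes_BHT\to H(X\otimes T)$ is a map of homological functors of $T$. It is invertible on the $L_i$, which are permuted up to isomorphism by $\Sigma$. Hence it is invertible on $\mathrm{Cell}$. This settles tensor products, and sums are clear.

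Taking $T=X^\vee$, coevaluation and evaluation give maps $B\to HX\otimes_BH(X^\vee)$ and $H(X^\vee)\otimes_BHX\to B$. They satisfy the triangle identities by naturality and associativity of the Künneth map. So $H(X^\vee)\cong(HX)^\vee$ and $X^\vee\in\mathcal A$.

(b) The homology of the fibre of $f$ is an extension of $\ker Hf$ by a shift of $\operatorname{coker}Hf$. Both are finitely generated projective. ∎

**Lemma 2 (lifting).** *Let $f\colon X\to Y$ and $g\colon Z\to Y$ be morphisms of $\mathcal A$ such that $(f,g)\colon X\oplus Z\to Y$ is regular. Then there is $p\colon U\to Z$ in $\mathcal A$ such that $gp$ factors through $f$ and*
$$\operatorname{im}Hp=(Hg)^{-1}(\operatorname{im}Hf).$$
*In particular, if $f$ is regular and $\operatorname{im}Hg\subseteq\operatorname{im}Hf$, then $gp$ factors through $f$ for some cover $p$.*

*Proof.* Let $U$ be the fibre of $(f,g)$ and $p$ its projection to $Z$. Then $U\in\mathcal A$, the composite $U\to X\oplus Z\to Y$ is zero, and $HU\to HX\oplus HZ\to HY$ is exact. In the special case, $(f,g)$ is regular because $\operatorname{coker}H(f,g)=\operatorname{coker}Hf$. ∎

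Covers are closed under composition, and Lemma 2 applied to a cover $f$ gives the stability axiom for an additive Grothendieck topology. Call a presheaf *locally zero* if each of its sections is killed by some cover. By the standard theory of additive sheaves [BQ], sheafification is exact and kills precisely the locally zero presheaves. The map from a presheaf to its sheafification has locally zero kernel and cokernel.

The fibre $Z$ of a cover $U\to X$ is a weak kernel. So a presheaf $M$ is a sheaf exactly when
$$0\to M(X)\to M(U)\to M(Z)\tag{1}$$
is exact for every cover. In particular, sheaves are closed under filtered colimits of presheaves.

We denote objects and morphisms of $\mathcal A$ and their images under $h$ by the same letters. The facts just recalled give the following.

**(C1)** $\mathcal C$ is a Grothendieck abelian category generated by the objects $X\in\mathcal A$. Each $\operatorname{Hom}_{\mathcal C}(X,-)$ preserves filtered colimits. Covers are epimorphisms in $\mathcal C$.

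**(C2)** Let $Y,Z\in\mathcal A$. After precomposition with a suitable cover of $Z$, a morphism $Z\to N$ in $\mathcal C$ lifts through any given epimorphism $M\to N$. Likewise, after precomposition with a cover, a morphism $Z\to Y$ in $\mathcal C$ comes from $\mathcal A$.

We also have:

**(C3)** $\mathcal C$ is closed symmetric monoidal, $\mathcal A\to\mathcal C$ is a tensor functor, and $H|_{\mathcal A}$ extends to a colimit-preserving tensor functor $\mathcal C\to\mathrm{Mod}_B$.

To see this, give presheaves the Day convolution product. If $M$ is a sheaf and $X\in\mathcal A$, then $M(X\otimes-)$ satisfies (1), because $X\otimes-$ preserves covers and their fibres. Every internal hom into $M$ is a limit of such presheaves, so it is a sheaf. By Day's reflection theorem [Da], this implies that $\mathcal C$ is closed symmetric monoidal and that sheafification is a tensor functor.

By the universal property of convolution [IK], $H|_{\mathcal A}$ extends to a colimit-preserving tensor functor on presheaves. Its right adjoint $N\mapsto\operatorname{Hom}_B(H-,N)$ lands in sheaves by (1), so the extension factors through sheafification. This proves (C3).

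From now on $H$ denotes this extension to $\mathcal C$. It need not be left exact.

## 3. Cokernels of regular morphisms

Call $M\in\mathcal C$ *flat* if $M\otimes-$ is exact. Objects of $\mathcal A$ are dualizable, hence flat. Filtered colimits of flat objects are flat.

**Lemma 3.** *Let $f\colon X\to Y$ be regular, with cokernel $\pi\colon Y\to Q$ in $\mathcal C$.*

*(a) If $Z\in\mathcal A$ and $x\colon Z\to Q$ satisfies $Hx=0$, then $x=0$.*

*(b) $Q$ is flat.*

*Proof.* (a) Covers are epimorphisms, so by (C2) we may assume $x=\pi g$ with $g$ in $\mathcal A$. Since $HQ=\operatorname{coker}Hf$, we have $\operatorname{im}Hg\subseteq\operatorname{im}Hf$. By Lemma 2, $gp$ factors through $f$ for some cover $p$. Then $xp=0$, so $x=0$.

(b) Choose $s$ with $Hf\circ s\circ Hf=Hf$. Consider
$$\phi=f^\vee\otimes f\colon\ Y^\vee\otimes X\to X^\vee\otimes Y,$$
the internal form of the map $g\mapsto fgf$. It is regular, as witnessed by $s^\vee\otimes s$.

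Let $\hat f\colon\mathbf 1\to X^\vee\otimes Y$ be the transpose of $f$. The equation for $s$ says that $H\hat f$ factors through $H\phi$. By Lemma 2, $\hat fp$ factors through $\phi$ for some cover $p\colon U\to\mathbf 1$. Transposing, we get $g\colon U\otimes Y\to X$ with
$$fg\,(U\otimes f)=p\otimes f.$$
Thus $p\otimes Y-fg\colon U\otimes Y\to Y$ vanishes on the image of $U\otimes f$. It induces
$$j\colon U\otimes Q\to Y\qquad\text{with}\qquad \pi j=p\otimes Q.$$

Now let $M\to N$ be a monomorphism, and let $k\colon K\to Q\otimes M$ be the kernel of $Q\otimes M\to Q\otimes N$. The map
$$(j\otimes M)(U\otimes k)\colon U\otimes K\to Y\otimes M$$
is killed by the monomorphism $Y\otimes M\to Y\otimes N$, so it is zero. Composing with $\pi\otimes M$ gives $k\circ(p\otimes K)=0$. Since $p\otimes K$ is an epimorphism, $k=0$. ∎

## 4. The algebra

Let $Z$ run through a skeleton of $\mathcal A$, and let $\xi$ run through the $B$-linear maps $HZ\to B$. In $\mathcal C$, put
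$$V=\bigoplus_{(Z,\xi)}Z,\qquad S=\operatorname{Sym}V=\bigoplus_{n\ge0}(V^{\otimes n})_{\mathfrak S_n}.$$
By (C3), $HS=\operatorname{Sym}_B(HV)$. So the maps $\xi$ define a $B$-algebra homomorphism
$$\rho\colon HS\to B.$$
For $X,Y\in\mathcal A$ and an $S$-linear map $\phi\colon S\otimes X\to S\otimes Y$, let $\bar\phi\colon HX\to HY$ be the base change of $H\phi$ along $\rho$. The operation $\phi\mapsto\bar\phi$ respects sums, identities and composition.

**Lemma 4.** *(a) $S$ is a filtered colimit of direct summands of $S$, each the cokernel of a regular morphism. In particular, $S$ is flat.*

*(b) If $\phi\colon S\otimes X\to S\otimes Y$ is $S$-linear and $H\phi=0$, then $\phi=0$.*

*(c) Every $B$-linear map $HX\to HY$ equals $\bar\phi$ for some $\phi$.*

*Proof.* (a) The object $S$ is the filtered colimit of its summands $\bigoplus_{n\le N}\operatorname{Sym}^nX$, where $X\in\mathcal A$ is a finite subsum of $V$. Each $\operatorname{Sym}^nX$ is the cokernel of
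$$(1-\sigma)_\sigma\colon\ \bigoplus_{\sigma\in\mathfrak S_n}X^{\otimes n}\to X^{\otimes n}.$$
This morphism is regular if $\operatorname{Sym}^n_B(HX)$ is projective. That module is a retract of a symmetric power of a finite free module, which is a sum of tensor products of modules $\operatorname{Sym}^k_B(B(i))$. Each of these is a shift of $B$ or, if $i$ is odd and $k\ge2$, of $B/2B$. So they are all projective. This is the only use of the hypothesis on $2$. Flatness of $S$ now follows from Lemma 3(b).

For (b) and (c), use the bijection
$$\operatorname{Hom}_S(S\otimes X,S\otimes Y)\cong\operatorname{Hom}_{\mathcal C}(Z,S),\qquad Z=X\otimes Y^\vee.$$
If $\phi$ corresponds to $x\colon Z\to S$, then $H\phi$ corresponds to $Hx$, and $\bar\phi$ corresponds to $\rho\circ Hx$.

(b) By (C1), $x$ factors through one of the summands in (a). Apply Lemma 3(a).

(c) A map $HX\to HY$ corresponds to some $\xi\colon HZ\to B$. Take $x$ to be the inclusion of the summand $(Z,\xi)$ of $V\subseteq S$. ∎

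Let $R=\operatorname{Hom}_{\mathcal C}(\mathbf 1,S)=\operatorname{End}_S(S)$, an ordinary commutative ring. For $r\in R$ we regard $Hr$ as an element of $(HS)_0$, so that $\bar r=\rho(Hr)\in B_0$. Define
$$\Omega=\{r\in R:\bar r\text{ is a unit}\},\qquad A=S\otimes_R\Omega^{-1}R.$$
Then $A$ is a commutative $S$-algebra in $\mathcal C$. As an $S$-module, it is the filtered colimit of copies of $S$ along multiplications by elements of $\Omega$.

**Lemma 5.** *(a) The functor $A\otimes-$ is exact and faithful.*

*(b) For every cover $p\colon U\to\mathbf 1$, the map $A\otimes p$ has an $A$-linear section.*

*Proof.* (a) The algebra $A$ is flat because $S$ is. It remains to show that $A\otimes M=0$ implies $M=0$. By flatness we may pass to subobjects of $M$, so we may assume that $M$ is a quotient of some $X\in\mathcal A$. By (C1) and (C2), there is an exact sequence
$$\bigoplus_\alpha Z_\alpha\to X\to M\to0$$
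whose components $Z_\alpha\to X$ come from $\mathcal A$.

The map $\rho$ extends to $HA=\Omega^{-1}HS$, so $B$ is a retract of $HA$. Since $HA\otimes_BHM=0$, we get $HM=0$. Thus $\bigoplus HZ_\alpha\to HX$ is surjective. As $HX$ is finitely generated, a finite subsum of the $Z_\alpha$ covers $X$. Hence $M=0$.

(b) Lift a section of $Hp\colon HU\to B$ to $\sigma\colon S\to S\otimes U$ by Lemma 4(c). Then $r=(S\otimes p)\sigma$ has $\bar r=1$, so it becomes invertible over $A$. ∎

For the main step we need determinants. Given a graded ring $D$, let $D^\circ$ be its quotient by the ideal generated by the homogeneous nilpotent elements. This is functorial in $D$. Finitely many such elements generate a nilpotent ideal, so:

- an element of $D_0$ is a unit if its image in $D^\circ$ is;
- degree-zero idempotents of $D^\circ$ lift uniquely to $D_0$;
- an endomorphism of a finitely generated $D$-module that vanishes over $D^\circ$ is nilpotent.

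If $x,y\in D$ are odd, then $2x^2=0$, so their commutator $2xy$ has square zero. Thus $D^\circ$ is commutative in the ordinary sense. We take ranks and determinants of projective modules over $D^\circ$ by forgetting the grading. The matrix of an endomorphism of $\bigoplus_aD(i_a)$ has $(a,b)$-entry of degree $i_b-i_a$, so its principal minors in $D^\circ$ have degree zero.

**Proposition 6.** *For every $X\in\mathcal A$, the $A$-module $A\otimes X$ is a retract of a finite sum of modules $A\otimes L_i$.*

*Proof for connected $B$.* Choose $P=L_{i_1}\oplus\dots\oplus L_{i_m}$ such that $HX$ is a retract of $HP$. By Lemma 4(c), there are $S$-linear maps
$$u\colon S\otimes P\to S\otimes X,\qquad v\colon S\otimes X\to S\otimes P,\qquad \bar u\bar v=1.$$
It suffices to show that $w=uv$ becomes invertible over $A$.

*Step 1: the rank.* The idempotent matrix $e=\bar v\bar u$ has image isomorphic to $HX$. Write
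$$\det(1-e+te)=\sum_{n=0}^m e_nt^n\quad\text{in }B^\circ[t].$$
After localizing at a prime where $HX$ has rank $n$, the left side is $t^n$. So the $e_n$ are orthogonal idempotents with sum $1$, and $HX$ has rank $n$ over $e_nB^\circ$. They have degree zero, so they lift uniquely to $B_0$. Since $B$ is connected, $HX$ has a constant rank $n$ over $B^\circ$. Therefore $H(S\otimes X)=HS\otimes_BHX$ has rank $n$ over $(HS)^\circ$.

*Step 2: the characteristic polynomial of $Hw$ comes from $R$.* The endomorphism $vu$ of $S\otimes P$ is a matrix over the graded ring $R_*=\bigoplus_i\operatorname{Hom}_{\mathcal C}(L_i,S)$, whose degree-zero part is $R$. The matrix of $H(vu)$ is its image under the ring homomorphism $R_*\to HS$ induced by $H$. Hence its principal minors come from $R$. So there are $c_0,\dots,c_m\in R$ with
$$\sum_{k=0}^m(Hc_k)\,t^k=\det(1+t\,Hv\,Hu)=\det(1+t\,Hw)\quad\text{in }(HS)^\circ[t].\tag{2}$$
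The second equality is Sylvester's identity $\det(1+t\alpha\beta)=\det(1+t\beta\alpha)$, which holds for maps between finitely generated projective modules by localization. By (2), the polynomial
$$q_n(t)=\sum_{k=0}^n(-1)^kc_k\,t^{n-k}\in R[t]\tag{3}$$
maps to the characteristic polynomial of $Hw$ over $(HS)^\circ$. Put $q=q_n$. Then:

$$H(q(w))\text{ vanishes over }(HS)^\circ,\qquad\text{and}\qquad q(0)\in\Omega.\tag{4}$$

The first assertion is the Cayley–Hamilton theorem. For the second, apply $\rho$ to (2). Since $\bar w=1$, we get $\bar c_n=1$ in $B^\circ$, so $\bar c_n$ is a unit.

*Step 3: conclusion.* By (4), $H(q(w))$ is nilpotent. By Lemma 4(b), so is $q(w)$. Over $A$, the scalar $q(0)$ is a central unit, so $q(0)-q(w)$ is invertible. This endomorphism is the product of $w$ and a polynomial in $w$. Hence $w$ is invertible over $A$. ∎

## 5. Proof of the theorem

For an $A$-module $N$ in $\mathcal C$, put $\Gamma(N)_i=\operatorname{Hom}_{\mathcal C}(L_i,N)$. The isomorphisms $L_{i+j}\cong L_i\otimes L_j$ make $B'=\Gamma(A)$ a graded ring, and make $\Gamma$ a lax symmetric monoidal functor from $A$-modules to $\mathrm{Mod}_{B'}$. Define
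$$W(M)=\Gamma(A\otimes M).$$

**Exactness and colimits.** The functor $\Gamma$ is left exact, and it preserves filtered colimits by (C1). Let $N\to N'$ be an epimorphism of $A$-modules, and let $x\colon\mathbf 1\to N'$. By (C2), there is a cover $p\colon U\to\mathbf 1$ such that $xp$ lifts to $N$. Extend the lift to an $A$-linear map $A\otimes U\to N$, and precompose with the section from Lemma 5(b). This gives a lift of $x$. The same argument for $L_i^\vee\otimes N\to L_i^\vee\otimes N'$ treats degree $i$.

So $\Gamma$ is exact and preserves filtered colimits, hence all colimits. By Lemma 5(a), the same holds for $W$.

**Faithfulness.** If $\Gamma N=0$, then Proposition 6 gives
$$\operatorname{Hom}_{\mathcal C}(X,N)=\operatorname{Hom}_A(A\otimes X,N)=0$$
for all $X\in\mathcal A$, so $N=0$. Hence the exact functor $\Gamma$ is faithful. By Lemma 5(a), so is $W$.

**Tensor products and grading.** The unit of $A$ gives elements $\iota_i\in\Gamma(A\otimes L_i)_i$ with $\iota_0=1$ and $\iota_i\iota_j=\iota_{i+j}$. Since $L_i$ is invertible, multiplication by $\iota_i$ is a bijection $\Gamma(N')_j\to\Gamma(L_i\otimes N')_{i+j}$ for every $A$-module $N'$. This gives the monoidal isomorphisms $B'(i)\cong W(L_i)$. It also shows that
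$$\Gamma N\otimes_{B'}\Gamma N'\to\Gamma(N\otimes_AN')$$
is invertible for $N=A\otimes L_i$. By Proposition 6, it is invertible for $N=A\otimes X$ with $X\in\mathcal A$. Both sides preserve colimits in $N$, and every $M\in\mathcal C$ is a cokernel of a map between sums of objects of $\mathcal A$. So it is invertible for all $N=A\otimes M$. Thus $W$ is a tensor functor.

**Flatness of $F'$.** The functor $h$ is homological because sheafification is exact. Tensoring morphisms makes it lax symmetric monoidal, and $L_i\otimes hT\cong h(L_i\otimes T)$ because $L_i$ is invertible. So $F'$ is lax symmetric monoidal and homological, with graded form $H'=Wh$ and coefficient ring $B'$.

Let $\mathcal A'$ be the site of $F'$. Since $W$ preserves dualizable objects, $\mathcal A\subseteq\mathcal A'$. Consider the functor on presheaves on $\mathcal A'$ that restricts to $\mathcal A$, sheafifies, and applies $W$. It is exact, it preserves colimits, and it agrees with $H'$ on representables. So $F'$ is $\mathcal T$-flat. ∎

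This completes the proof for connected $B$, and in particular the proof of Schäppi's theorem.

## 6. Removing connectedness

Connectedness was used only in Proposition 6, to find $q\in R[t]$ satisfying (4). We now find such a $q$ for arbitrary $B$.

Keep the notation $w$, $c_k$ and $e_n\in B_0$ from that proof. Equation (2) still holds, and we define $q_n$ by (3) for every $0\le n\le m$. Put $e_{\le n}=e_0+\dots+e_n$. Since $H(S\otimes X)$ has rank $n$ over $e_n(HS)^\circ$, equation (2) gives
$$e_{\le n-1}\,Hc_n=0\ \text{ in }(HS)^\circ,\qquad e_n\bar c_n=e_n\ \text{ in }B^\circ.\tag{5}$$

**Lemma 7.** *For $0\le n\le m$ there is a morphism $z_n\colon Z_n\to\mathbf 1$ in $\mathcal A$ with $\operatorname{im}Hz_n=e_{\le n}B$.*

*Proof.* We use descending induction, starting from $z_m=\mathrm{id}$. Suppose that $z_n$ is given and $n\ge1$. By (5), some positive power $c$ of $c_n$ satisfies $e_{\le n-1}Hc=0$ in $HS$, and $e_n\bar c$ is a unit of $e_nB$.

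By Lemma 4(a), $c\colon\mathbf 1\to S$ factors through a map $x\colon\mathbf 1\to Q$, where $Q$ is a summand of $S$ and $\pi\colon Y\to Q$ is the cokernel of a regular morphism $f$. The map $Hx\colon B\to HQ$ kills $e_{\le n-1}B$. It is split injective on $e_nB$, because its composite with $\rho$ is multiplication by $\bar c$.

After replacing $Z_n$ by a cover, we have $xz_n=\pi g$ with $g$ in $\mathcal A$, by (C2). The morphism $(f,g)$ is regular, since
$$\operatorname{coker}H(f,g)=HQ/Hx(e_nB)$$
is projective. Lemma 2 gives $p\colon Z_{n-1}\to Z_n$ with
$$\operatorname{im}Hp=\ker H(xz_n)=(Hz_n)^{-1}(e_{\le n-1}B).$$
Put $z_{n-1}=z_np$. ∎

Choose $s_n\colon B\to HZ_n$ with $Hz_n\circ s_n=e_n$, and lift it to $\sigma_n\colon S\to S\otimes Z_n$ by Lemma 4(c). Then $r_n=(S\otimes z_n)\sigma_n\in R$ satisfies
$$\bar r_n=e_n,\qquad Hr_n\in e_{\le n}HS.$$
Put $q=\sum_{n=0}^m r_nq_n$.

Consider $H(r_nq_n(w))$ over $e_k(HS)^\circ$. If $k>n$, it vanishes because $Hr_n$ does. If $k\le n$, then by (2) the image of $q_n$ is $t^{n-k}$ times the characteristic polynomial of $Hw$, so it vanishes by Cayley–Hamilton. Hence $H(q(w))$ vanishes over $(HS)^\circ$.

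By (5), the image of $\overline{q(0)}$ in $B^\circ$ is the unit $\sum_n(-1)^ne_n$. So $q$ satisfies (4). Step 3 and Section 5 now apply unchanged, and the theorem is proved in general. ∎
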